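\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sqf}{sf}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title[Polygonal numbers of almost prime length]{Sums of three generalized polygonal numbers of almost prime length, via quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

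\begin{document}
\begin{abstract}
Under congruence conditions on $m$ modulo $30$, Banerjee, Kane and Kim proved that the integers in a set of density one are sums of three generalized $m$-gonal numbers whose parameters have at most $6361$ prime factors. We give a short proof of their theorem which needs no spinor genera, no Eisenstein series and no vector sieve. It covers every sufficiently large integer and lowers $6361$ to $3164$.
\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $m\geq 3$. The \emph{generalized $m$-gonal numbers} are the values of
\[
p_m(x):=\frac{(m-2)x^2-(m-4)x}{2}
\]
at $x\in\Z$. Given $n\in\N$, we look for solutions of
\begin{equation}\label{eqn:main}
p_m(x_1)+p_m(x_2)+p_m(x_3)=n
\end{equation}
in which every $x_j$ has few prime factors. Prime factors are always counted with multiplicity. Solvability in unrestricted integers was studied by Haensch and Kane \cite{HK}, and solvability in almost primes by Banerjee, Kane and Kim \cite{BKK}. Following these papers, we complete the square. With
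\[
c:=4-m,\qquad h:=8(m-2)n+3c^2,
\]
equation \eqref{eqn:main} reads
\begin{equation}\label{eqn:squares}
v_1^2+v_2^2+v_3^2=h,\qquad v_j=2(m-2)x_j+c.
\end{equation}
Throughout, $m$ is odd, so that $h\equiv 3\pmod 8$. We write $h=t\ell^2$, where $t=\sqf(h)$ is squarefree.

\begin{theorem}\label{thm:main}
Let $m\geq 3$ be odd, with $3\nmid m-4$ and $5\nmid m-4$. There are constants $n_0$ and $t_0$, depending only on $m$, such that the following hold for all $n\geq n_0$.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item Equation \eqref{eqn:main} has an integer solution with $4\nmid x_1x_2x_3$ in which each $x_j$ has at most $3163$ odd prime factors, and hence at most $3164$ prime factors in all.
\item If $\sqf(h)\geq t_0$, then this solution can be chosen with $x_1x_2x_3$ odd.
\end{enumerate}
\end{theorem}

This contains the main theorem of \cite{BKK}, which is the following statement.

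\begin{corollary}[{\cite[Theorem 1.1]{BKK}}]\label{cor:BKK}
Let $m$ be as in Theorem \ref{thm:main}.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item The set $S=\{n\in\N:\sqf(h)\geq(\log h)^7\}$ has density one. For all large $n\in S$, equation \eqref{eqn:main} has a solution in which each $x_j$ has at most $6361$ prime factors.
\item There is a constant $C$ with the following property. If $n$ is large, $a\geq 0$ is an integer, and $2^a\sqf(h)^{2-\eps}\geq C(\log h)^{13}$ for some $\eps>0$, then \eqref{eqn:main} has a solution in which each $x_j$ has at most $6359$ odd prime factors and $\ord_2(x_j)\leq a$.
\end{enumerate}
\end{corollary}

\begin{remark}
In \cite{BKK}, the assumption in part (2) that $n$ is large appears in the proof rather than in the statement. It cannot be dropped if $C$ is independent of $a$, because $4$ is not a sum of three generalized $11$-gonal numbers. If $C$ may depend on $a$ and $m$, then enlarging $C$ excludes the finitely many small $n$. Corollary \ref{cor:BKK} therefore covers both readings. As in \cite{BKK}, the use of Siegel's theorem makes the thresholds ineffective.
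\end{remark}

The proof in \cite{BKK} is the only earlier one known to us; related problems with more summands are treated in \cite{BKN,Ng}. It applies the vector sieve of Br\"udern and Fouvry \cite{BF} to the solutions of \eqref{eqn:squares}, as Blomer and Br\"udern \cite{BB} did for three squares. Its main difficulty is that, when $t$ is small, unary theta functions can contribute as much as the main term.

We avoid estimating this contribution. If $t\geq h^{1/2}$, then $t$ exceeds the level of every modular form that occurs, and the contribution is zero. If $t<h^{1/2}$, then $\ell>h^{1/4}$. In that case we fix one vector $w\in\Z^3$ of norm $t$, regard it as a pure quaternion, and use only the vectors
\[
v=\alpha w\overline{\alpha},\qquad \alpha\text{ an integral quaternion of norm }\ell.
\]
Sieving these is a problem about $\ell$ as a sum of \emph{four} squares, where unary theta functions do not arise. In both cases we count only primitive vectors. These form a single orbit under each local orthogonal group, so the sieve densities are simply proportions of points on a sphere modulo $p$. One application of the fundamental lemma to the product $x_1x_2x_3$ then finishes the proof.

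The individual tools are not new. The map $\alpha\mapsto\alpha w\overline\alpha$ is classical, and quaternions were applied to sums of three squares by Venkov and Linnik; see \cite{EMV}. Here the map takes over the role usually played by the Shimura lift in handling square factors. Proposition \ref{prop:equi} is a variant, uniform in the modulus, of known equidistribution results; see \cite{DSP}, \cite{EMV} and especially \cite[Theorem 3.1]{HMR}. Lemma \ref{lem:norm} is a quantitative form of Siegel's observation that theta series in one genus differ by a cusp form. Sieving the product of the variables follows L\"u \cite{Lu} and Liu--Sarnak \cite{LS}; see \cite{SSZ} for recent work of this kind. No result of \cite{BKK} is used, and we have not optimized the constant $3164$.

Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:local} treats the problem over $\Z_p$, and Section \ref{sec:cusp} proves equidistribution in residue classes. In Section \ref{sec:setup} we choose the set to be sieved, and in Section \ref{sec:final} we prove Theorem \ref{thm:main} and Corollary \ref{cor:BKK}.

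\section{Preliminaries}\label{sec:prelim}

Implied constants may depend on an arbitrarily small $\eps>0$. Any dependence on $m$ is indicated.

\subsection{Spheres and quaternions}
The \emph{norm} of $u=(u_1,\dots,u_r)$ is $Q(u):=u_1^2+\dots+u_r^2$. Call a pair of positive integers $(r,M)$ \emph{admissible} if either $r=3$ and $M\equiv 3\pmod 8$, or $r=4$ and $M$ is odd. For such a pair, put
\begin{align*}
R=R(r,M)&:=\{u\in\Z^r: Q(u)=M,\ \gcd(u_1,\dots,u_r)=1\},\\
\Sigma_p=\Sigma_p(r,M)&:=\{u\in\Z_p^r\setminus p\Z_p^r: Q(u)=M\}.
\end{align*}
By Jacobi, $|R(4,M)|=8M\prod_{p\mid M}(1+p^{-1})$. By Gauss, $|R(3,M)|$ is $24$ times the class number of discriminant $-M$ when $M>3$. Siegel's theorem \cite{Siegel} thus gives
\begin{equation}\label{eqn:Rlower}
|R(r,M)|\gg M^{r/2-1-\eps}.
\end{equation}
In particular, $R$ and all the $\Sigma_p$ are non-empty.

Let $\Sigma(q)$ be the image of $\prod_{p\mid q}\Sigma_p$ in $(\Z/q\Z)^r$. Then $\Sigma(q_1q_2)=\Sigma(q_1)\times\Sigma(q_2)$ for coprime $q_1,q_2$. For an odd prime $p$, Hensel's lemma shows that $\Sigma(p)$ consists of all non-zero solutions of $Q(u)\equiv M\pmod p$.

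We identify $\Z_p^4$ with the quaternion ring $\cH_p:=\Z_p+\Z_p\mathbf i+\Z_p\mathbf j+\Z_p\mathbf k$ and $\Z_p^3$ with its pure quaternions, and likewise over $\Z$. The norm $Q(\alpha)=\alpha\overline\alpha$ is multiplicative. For odd $p$ there is an isomorphism $\cH_p\cong M_2(\Z_p)$, under which $Q$ is the determinant, $\overline\alpha$ is the adjugate of $\alpha$, and the pure quaternions are the matrices of trace zero.

If $p$ is odd, a matrix $v\in\Sigma_p(3,M)$ is not scalar modulo $p$, so $\Z_p^2$ has a basis of the form $e,ve$. Since $v^2=-M$, it follows that
\begin{equation}\label{eqn:companion}
v\text{ is $\GL_2(\Z_p)$-conjugate to }J_M:=\begin{pmatrix}0&-M\\1&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:transitive}
For every admissible $(r,M)$ and every prime $p$, the orthogonal group $O_r(\Z_p)$ of $Q$ acts transitively on $\Sigma_p(r,M)$.
\end{lemma}
\begin{proof}
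Let $p$ be odd. For $r=3$, use \eqref{eqn:companion}. For $r=4$, a matrix of determinant $M$ with a unit entry can be brought to $\diag(M,1)$ by left and right multiplication by $\SL_2(\Z_p)$.

Let $p=2$. For $r=4$, left multiplication by $u'\overline u/M$ is an isometry sending $u$ to $u'$. For $r=3$, Witt's theorem gives an isometry of $\Q_2^3$ sending $u$ to $u'$. A sum of three squares, not all even, is not divisible by $4$. Hence $\Z_2^3=\{v\in\Q_2^3:Q(v)\in\Z_2\}$, and the isometry preserves this set.
\end{proof}

\subsection{Modular forms}
Let $S_k(N,\psi)$ be the space of cusp forms of weight $k$ and character $\psi$ on $\Gamma_0(N)$, in the sense of \cite{Shimura} when $k=3/2$. For $F(\tau)=\sum_{M\geq 1}a_F(M)e^{2\pi iM\tau}$ in this space, put
\[
\|F\|^2:=\int_{\Gamma_0(N)\backslash\mathbb H}y^k|F(\tau)|^2\,\frac{dx\,dy}{y^2}\qquad(\tau=x+iy).
\]
We quote two general bounds for Fourier coefficients.

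\begin{proposition}\label{prop:coeff}
Let $M,N\in\N$ with $4\mid N$, and let $\psi$ be a character modulo $N$.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item If $F\in S_{3/2}(N,\psi)$ and $\sqf(M)>N$, then
\[
|a_F(M)|\ll\|F\|\,M^{1/4}\left(M^{3/14}+\Big(\frac{MN}{\sqf(M)}\Big)^{1/4}\right)(MN)^{\eps}.
\]
\item If $F\in S_2(N,\psi)$, then $|a_F(M)|\ll\|F\|\,(MN)^{1/2+\eps}$.
\end{enumerate}
\end{proposition}

Part (1) is the bound of Iwaniec \cite{Iwaniec} and Duke \cite{Duke}, in a weakened form of Waibel's uniform version \cite[Theorem 1]{Waibel}. That theorem concerns forms orthogonal to the unary theta functions. The $M$-th coefficient of a unary theta function of level $N$ vanishes unless $\sqf(M)\mid N$, so projecting $F$ onto their orthogonal complement preserves $a_F(M)$ and does not increase $\|F\|$. Part (2) is Deligne's bound, as extended to arbitrary cusp forms in \cite[Theorem 12]{SPY}, combined with $\dim S_2(N,\psi)\ll[\SL_2(\Z):\Gamma_0(N)]$. (The inner product in \cite{SPY} is divided by this index.)

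For a function $f:(\Z/q\Z)^r\to\C$, define
\[
\Theta_f(\tau):=\sum_{u\in\Z^r}f(u)e^{2\pi iQ(u)\tau}.
\]
Given a character $\psi$ modulo $q$, we say that $f$ has \emph{type $\psi$} if $f(du)=\psi(d)f(u)$ whenever $\gcd(d,q)=1$. In that case $\Theta_f$ is a modular form of weight $r/2$ and character $\psi$ on $\Gamma_0(4q^2)$, for $r\in\{3,4\}$. This is \cite[Proposition 2.1]{Shimura} with $A=qI_r$ and $N=q$, in the variable $2q\tau$.

\subsection{The fundamental lemma}
The only sieve that we need is the following.

\begin{proposition}[{\cite[Theorem 6.1 and Corollary 6.2]{IK}}]\label{prop:sieve}
Let $\cA$ be a finite sequence of integers, and let $\cA_d$ be the subsequence of multiples of $d$. Let $P$ be a product of distinct primes less than $z$, and let $X,\kappa>0$ and $K>1$. Suppose that $g$ is multiplicative, that $0\leq g(p)<1$ for $p\mid P$, and that
\begin{equation}\label{eqn:dimension}
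\prod_{\substack{p\mid P\\ y_1\leq p<y_2}}(1-g(p))^{-1}\leq K\Big(\frac{\log y_2}{\log y_1}\Big)^{\kappa}\qquad(2\leq y_1<y_2).
\end{equation}
Then, for $s\geq 9\kappa+1$, the number of terms of $\cA$ coprime to $P$ is at least
\[
\left(1-e^{9\kappa+1-s}K^{10}\right)X\prod_{p\mid P}(1-g(p))-\sum_{\substack{d\mid P\\ d\leq z^s}}\Big||\cA_d|-g(d)X\Big|.
\]
\end{proposition}

\section{Local densities and local solutions}\label{sec:local}

From now on $m$ is as in Theorem \ref{thm:main}, so that $\gcd(c,30)=1$. In view of \eqref{eqn:squares}, put
\[
x_j(v):=\frac{v_j-c}{2(m-2)}.
\]
Call $v\in\Z_p^3$ \emph{good} if all three $x_j(v)$ lie in $\Z_p^\times$. For $p\nmid 2(m-2)$, this says that no coordinate of $v$ is congruent to $c$ modulo $p$. Call $v\in\Z_2^3$ \emph{nearly good} if the $x_j(v)$ lie in $\Z_2$ and their product is not divisible by $4$.

By an \emph{orbit} we mean an orbit in $\Sigma_p(3,h)$ under the maps $v\mapsto\beta v\overline\beta$, where $\beta\in\cH_p$ and $Q(\beta)=1$. For odd $p$, these maps are the conjugations by $\SL_2(\Z_p)$. Taking $\beta=\mathbf i,\mathbf j,\mathbf k$ shows that every orbit is closed under changing the signs of two coordinates.

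\begin{lemma}\label{lem:orbits}
Let $p$ be odd, let $\cO$ be an orbit, and let $\overline\cO$ be its reduction modulo $p$.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item If $p\nmid h$, then $\cO=\Sigma_p(3,h)$ and $|\overline\cO|\geq p^2-p$.
\item If $p\mid h$, then $|\overline\cO|\geq(p^2-1)/2$.
\item If $p=3$, then $\cO\cup(-\cO)=\Sigma_3(3,h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scalars act trivially by conjugation, and $\Z_p^\times\SL_2(\Z_p)$ has index two in $\GL_2(\Z_p)$. By \eqref{eqn:companion}, we therefore have $\Sigma_p(3,h)=\cO\cup\gamma\cO\gamma^{-1}$ for every $\gamma\in\GL_2(\Z_p)$ of non-square determinant. In particular, it suffices to treat the orbit of $J_h$.

The number of non-zero solutions of $Q(v)\equiv h\pmod p$ is $p^2\pm p$ if $p\nmid h$, and $p^2-1$ if $p\mid h$. This gives (2). For (1), take $\gamma=a+bJ_h$, where $a^2+hb^2$ is a non-residue modulo $p$; this $\gamma$ commutes with $J_h$. For (3), take $\gamma=\diag(1,-1)$, which conjugates $J_h$ to $-J_h$.
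\end{proof}

In the next two lemmas we use the following standard count for odd $p$. The congruence $a^2+b^2\equiv k\pmod p$ has at most $p+1$ solutions if $p\nmid k$. If $p\mid k$, it has $2(p-1)$ non-zero solutions for $p\equiv 1\pmod 4$, and none for $p\equiv 3\pmod 4$.

\begin{lemma}\label{lem:density}
Let $p\nmid 2c$, and let $\cO$ be an orbit. The proportion of vectors in $\overline\cO$ having a coordinate equal to $c$ is at most $6/(p-1)$.
\end{lemma}
\begin{proof}
If one coordinate equals $c$, then the other two satisfy $a^2+b^2\equiv h-c^2\pmod p$. By Lemma \ref{lem:orbits}, the proportion is at most $6p/(p^2-p)$ if $p\nmid h$, and at most $6(p+1)/(p^2-1)$ if $p\mid h$.
\end{proof}

\begin{lemma}\label{lem:good}
Let $\cO\subseteq\Sigma_p(3,h)$ be an orbit. If $p\geq 5$, then $\cO$ contains a good vector. If $p\in\{2,3\}$, then $\cO$ or $-\cO$ contains a good vector. If $p=2$, then $\cO$ itself contains a nearly good vector.
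\end{lemma}
\begin{proof}
First let $p=2$. All coordinates are odd, since $h\equiv 3\pmod 4$, and $\ord_2(x_j(v))=\ord_2(v_j-c)-1$. Thus $x_j(v)$ is a unit exactly when $v_j\equiv -c\pmod 4$. Changing two signs if necessary, we find $v\in\cO$ with $v_1\equiv v_2\equiv v_3\pmod 4$, and then $v$ or $-v$ is good.

We can likewise find $v\in\cO$ with $v_2\equiv v_3\equiv -c\pmod 4$. This vector is nearly good unless $v_1\equiv c\pmod 8$. In that case take $b=\mathbf i+\mathbf j$ and $\beta=\sqrt{-7}+2b\in\cH_2$, which has norm $1$. Then
\[
\beta v\overline\beta=v+4\sqrt{-7}\;b\times v+8\,b\times(b\times v)\equiv v+(4,4,0)\pmod 8,
\]
so $\beta v\overline\beta$ is nearly good.

Now let $p$ be odd. If $p=3$ or $p\nmid h$, then by Lemma \ref{lem:orbits} it is enough to find a good vector anywhere in $\Sigma_p(3,h)$.

\smallskip
\noindent\textbf{Case $p\mid m-2$.} Here $c\equiv 2$ and $h\equiv 12\pmod p$, so $p=3$ or $p\nmid h$. As polynomials, $p_m(x)\equiv x\pmod p$, so $p_m$ permutes $\Z_p^\times$ by Hensel's lemma. One of $1+1+(n-2)$ and $1+(-1)+n$ expresses $n$ as a sum of three units. Hence \eqref{eqn:main} has a solution in $(\Z_p^\times)^3$, and \eqref{eqn:squares} turns it into a good vector of $\Sigma_p(3,h)$.

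\smallskip
\noindent\textbf{Case $p\nmid c(m-2)$.} Any $v\in\cO$ becomes good when we change the signs of those coordinates which are congruent to $c$. If some coordinate is not congruent to $\pm c$, then its sign is free. We can then make the number of changes even, and so remain in $\cO$. Otherwise $h\equiv 3c^2\pmod p$, so that $p=3$ or $p\nmid h$, and we are done again.

\smallskip
\noindent\textbf{Case $p\mid c$.} Here $p\geq 7$ and $p\nmid m-2$, and we need a vector in $\overline\cO$ with no zero coordinate. If $p\nmid h$, then at most $3(p+1)<p^2-p$ vectors of $\overline\cO$ have a zero coordinate. If $p\mid h$, there are none unless $p\equiv 1\pmod 4$. In that case $p\geq 13$, and there are at most $6(p-1)<(p^2-1)/2$ of them. Lemma \ref{lem:orbits} completes the proof.
\end{proof}

\section{Equidistribution and the cuspidal error}\label{sec:cusp}

Let $r\in\{3,4\}$, let $q$ be even, and let $G$ be the image of $\prod_{p\mid q}O_r(\Z_p)$ in $\GL_r(\Z/q\Z)$. Call $f:(\Z/q\Z)^r\to\C$ \emph{balanced} if $\sum_{\sigma\in G}f\circ\sigma=0$. A balanced function vanishes at $0$, and any linear operator commuting with $G$ preserves balanced functions. In particular, if $f$ is balanced, then so is $u\mapsto f(du)$ for every $d\in\Z$. Write $\|f\|_2^2:=\sum_{u\bmod q}|f(u)|^2$.

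\begin{lemma}\label{lem:norm}
If $f$ is balanced and of type $\psi$, then $\Theta_f\in S_{r/2}(4q^2,\psi)$ and $\|\Theta_f\|\ll q^{1+\eps}\|f\|_2$.
\end{lemma}
\begin{proof}
For any function $f$ on $(\Z/q\Z)^r$, put $\phi_f(\tau):=y^{r/2}|\Theta_f(\tau/2q)|^2$ and
\[
Tf(u):=e^{\pi iQ(u)/q}f(u),\qquad \widehat f(u):=q^{-r/2}\sum_{u'\bmod q}f(u')e^{2\pi i\,u\cdot u'/q}.
\]
The first operator is well defined because $q$ is even. Both operators are unitary and commute with $G$. Clearly $\phi_f(\tau+1)=\phi_{Tf}(\tau)$, and Poisson summation gives $\phi_f(-1/\tau)=\phi_{\widehat f}(\tau)$.

These two substitutions generate $\SL_2(\Z)$. So, for balanced $f$, every value of $\phi_f$ equals $\phi_{f'}(\tau)$ for some $\tau$ with $y\geq\sqrt3/2$ and some balanced $f'$ with $\|f'\|_2=\|f\|_2$. Since $f'(0)=0$, the Cauchy--Schwarz inequality gives
\[
\phi_{f'}(\tau)\leq y^{r/2}\Big(\sum_{u\in\Z^r}|f'(u)|^2e^{-\pi Q(u)y/q}\Big)\Big(\sum_{u\in\Z^r\setminus\{0\}}e^{-\pi Q(u)y/q}\Big).
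\]
The Gaussian has sum $O(1)$ over each residue class modulo $q$, because $qy\geq 1$. Hence the first sum is $O(\|f\|_2^2)$. The second sum is $O((q/y)^{r/2})$. Thus $\phi_f\ll q^{r/2}\|f\|_2^2$ everywhere, which means that
\[
y^{r/2}|\Theta_f(\tau)|^2\ll\|f\|_2^2\qquad(\tau\in\mathbb H).
\]
A modular form for which the left-hand side is bounded is a cusp form. Integrating over $\Gamma_0(4q^2)\backslash\mathbb H$, which has volume $O(q^{2+\eps})$, gives the bound for the norm.
\end{proof}

We can now treat three and four squares together. Put $\delta_3:=1/28$ and $\delta_4:=1/3$.

\begin{proposition}\label{prop:equi}
Let $(r,M)$ be admissible, and if $r=3$ assume that $\sqf(M)\geq M^{1/2}$. Then, for every even $q$ and every $\cB\subseteq\Sigma(q)$,
\[
\frac{\#\{u\in R:\ u\bmod q\in\cB\}}{|R|}=\frac{|\cB|}{|\Sigma(q)|}+O\left(q^3M^{-\delta_r+\eps}\right).
\]
\end{proposition}
\begin{proof}
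We may assume that $M$ is large and $q^3\leq M^{\delta_r}$, as the claim is trivial otherwise. By Lemma \ref{lem:transitive}, $G$ is transitive on $\Sigma(q)$, so
\[
f:=\mathbf 1_{\cB}-\frac{|\cB|}{|\Sigma(q)|}\mathbf 1_{\Sigma(q)}
\]
is balanced. The error to be estimated is $|R|^{-1}\sum_{u\in R}f(u)$. By M\"obius inversion,
\[
\sum_{u\in R}f(u)=\sum_{d^2\mid M}\mu(d)\sum_{\substack{u\in\Z^r\\ Q(u)=M/d^2}}f(du).
\]
Fix one of the $O(M^\eps)$ values of $d$. The function $u\mapsto f(du)$ is balanced and bounded by $1$. Under the action of $(\Z/q\Z)^\times$ it splits into an orthogonal sum of at most $q$ balanced functions $f_\psi$ of type $\psi$. Therefore $\sum_\psi\|f_\psi\|_2\leq q^{1/2}q^{r/2}$. By Lemma \ref{lem:norm}, the inner sum above is the $(M/d^2)$-th coefficient of a sum of cusp forms $\Theta_{f_\psi}$ of level $N=4q^2$ with
\[
\sum_\psi\|\Theta_{f_\psi}\|\ll q^{(r+3)/2+\eps}.
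\]

If $r=3$, then $N\leq 4M^{1/42}<M^{1/2}\leq\sqf(M/d^2)$. Since $(M^{1/2}N)^{1/4}\ll M^{3/14}$, Proposition \ref{prop:coeff} (1) bounds the inner sum by $O(q^3M^{13/28+\eps})$. If $r=4$, then Proposition \ref{prop:coeff} (2) bounds it by $O(q^{9/2}M^{1/2+\eps})$, which is $O(q^3M^{2/3+\eps})$ because $q^{3/2}\leq M^{1/6}$. In both cases the claim follows from \eqref{eqn:Rlower}.
\end{proof}

\section{The set to be sieved}\label{sec:setup}

Recall that $h=t\ell^2$, where $\ell$ is odd and $t\equiv 3\pmod 8$ is squarefree. We choose an admissible pair $(r,M)$ and a polynomial map $\Phi:\Z^r\to\Z^3$ as follows.
\begin{enumerate}[leftmargin=*,label=\rm(\Alph*)]
\item If $t\geq h^{1/2}$, take $(r,M)=(3,h)$ and $\Phi(u)=u$.
\item If $t<h^{1/2}$, take $(r,M)=(4,\ell)$ and $\Phi(u)=uw\overline u$, with a vector $w\in R(3,t)$ to be specified.
\end{enumerate}
In both cases $Q(\Phi(u))=h$ whenever $Q(u)=M$. In both cases Proposition \ref{prop:equi} applies to $(r,M)$, with error term
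\begin{equation}\label{eqn:error}
O\left(q^3h^{-1/28+\eps}\right),
\end{equation}
since $\ell^{-1/3}<h^{-1/12}$ in case (B). From now on $R$, $\Sigma_p$ and $\Sigma(q)$ refer to this pair $(r,M)$.

For a prime $p>m$, let $\cB_p$ be the set of $u\in\Sigma(p)$ for which some coordinate of $\Phi(u)$ is congruent to $c$, and put $g(p):=|\cB_p|/|\Sigma(p)|$. The results of Section \ref{sec:local} carry over as follows.

\begin{proposition}\label{prop:setup}
There is a constant $t_0$, depending only on $m$, such that the following hold, for a suitable $w$ in case {\rm(B)}.
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item For every prime $p>m$ we have $g(p)\leq 6/(p-1)$.
\item There are $u_p\in\Sigma_p$ such that $\Phi(u_p)$ is good for every odd $p$ and $\Phi(u_2)$ is nearly good. If $t\geq t_0$, then $\Phi(u_2)$ is good as well.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (A), both parts are immediate from Lemmas \ref{lem:density} and \ref{lem:good}. In case (B), left multiplication by a quaternion $\beta\in\cH_p$ of norm $1$ permutes $\Sigma_p$, and
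\begin{equation}\label{eqn:equivariant}
\Phi(\beta u)=\beta\,\Phi(u)\,\overline\beta.
\end{equation}

(1) By \eqref{eqn:equivariant}, the fibres of $\Phi$ on $\Sigma(p)$ have constant size over each reduced orbit $\overline\cO$. The reduced orbits partition the non-zero solutions of $Q(v)\equiv h\pmod p$. The zero vector has no coordinate congruent to $c$, because $p\nmid c$. So Lemma \ref{lem:density} gives the bound, for any $w$.

(2) We first show that $\Phi(\Sigma_p)$ contains an orbit, for any $w$ and any $p$. By \eqref{eqn:equivariant}, it suffices to find one value of $\Phi$ on $\Sigma_p$ that is non-zero modulo $p$. For $p=2$ any value will do, since $h$ is odd. For odd $p$, we may assume by \eqref{eqn:companion} that $w=J_t$, and then $u=\diag(\ell,1)$ gives $\Phi(u)=J_h$.

Now Lemma \ref{lem:good} provides, for any $w$, the required $u_p$ for all $p\geq 5$, and a $u_2$ with $\Phi(u_2)$ nearly good. To deal with the rest, fix $w_0\in R(3,t)$. For $p\in\{2,3\}$, the same lemma gives $\alpha_p\in\Sigma_p$ and a sign $\eta_p$ such that $\alpha_p(\eta_pw_0)\overline{\alpha_p}$ is good. The choice $w=\eta_3w_0$ and $u_3=\alpha_3$ proves the first assertion.

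Finally, apply Proposition \ref{prop:equi} to the pair $(3,t)$, the fixed modulus $12(m-2)$ and a single residue class. It shows that, once $t$ exceeds a constant depending only on $m$, there is a $w\in R(3,t)$ with
\[
w\equiv\eta_2w_0\pmod 4,\qquad w\equiv\eta_3w_0\pmod{3(m-2)}.
\]
Goodness depends only on the class modulo $4\Z_2$ when $p=2$, and only on the class modulo $3(m-2)\Z_3$ when $p=3$. For this $w$ we may therefore take $u_2=\alpha_2$ and $u_3=\alpha_3$.
\end{proof}

\section{The sieve and the proof of Theorem \ref{thm:main}}\label{sec:final}

We remove the small primes by fixing a residue class, and sieve out the others.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $z_0>\max(m,7)$, and put
\[
W:=4(m-2)\prod_{p<z_0}p,\qquad z:=h^{1/6328},\qquad P:=\prod_{z_0\leq p<z}p.
\]
By Proposition \ref{prop:setup} (1) and Mertens' theorem, \eqref{eqn:dimension} holds with $\kappa=6$ and $K=1+O(1/\log z_0)$. Fix $z_0$, depending only on $m$, so that $K^{10}\leq 2$.

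The points $u_p$ with $p<z_0$ from Proposition \ref{prop:setup} (2) determine a class $u^*\in\Sigma(W)$. For $u\in R$ with $u\equiv u^*\pmod W$, put $x_j:=x_j(\Phi(u))$. Then
\[
x_j\equiv x_j(\Phi(u_p))\pmod{2p\Z_p}\qquad(p<z_0).
\]
Every prime factor of $2(m-2)$ is less than $z_0$, so the $x_j$ are integers. They solve \eqref{eqn:main}, by \eqref{eqn:squares}. Their product is divisible neither by $4$ nor by an odd prime less than $z_0$, and it is odd if $t\geq t_0$.

Let $\cA$ be the sequence of these products $x_1x_2x_3$, indexed by $u$. Put $X:=|R|/|\Sigma(W)|$, so that $|R|\ll_m X$, and extend $g$ multiplicatively. For $d\mid P$, a vector $u\in R$ indexes a term of $\cA_d$ exactly when its class modulo $Wd$ lies in $\{u^*\}\times\prod_{p\mid d}\cB_p$. Proposition \ref{prop:equi} and \eqref{eqn:error} give
\[
|\cA_d|=g(d)X+O_m\left(Xd^3h^{-1/28+\eps}\right).
\]
Apply Proposition \ref{prop:sieve} with $s=56$, so that $z^s=h^{1/113}$. The number of terms of $\cA$ coprime to $P$ is at least
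\[
X\bigg(\Big(1-\frac2e\Big)\prod_{p\mid P}(1-g(p))-O_m\left(h^{\frac4{113}-\frac1{28}+\eps}\right)\bigg).
\]
The product is $\gg(\log h)^{-6}$ by \eqref{eqn:dimension}, and $\frac4{113}<\frac1{28}$. So this number is positive once $n$ is large in terms of $m$.

We obtain a solution of \eqref{eqn:main} with $4\nmid x_1x_2x_3$, and with $x_1x_2x_3$ odd if $t\geq t_0$, in which every odd prime factor of $x_1x_2x_3$ is at least $z$. Since
\[
0<|x_j|\leq\tfrac12\big(\sqrt h+|c|\big)<\sqrt h=z^{3164},
\]
each $x_j$ has at most $3163$ odd prime factors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BKK}]
At most $\sqrt Y(\log Y)^7$ integers $h\leq Y$ satisfy $\sqf(h)<(\log h)^7$, so $S$ has density one. The rest of part (1) follows from Theorem \ref{thm:main} (1), as does part (2) for $a\geq 1$. For $a=0$, the hypothesis with $C=1$ gives $\sqf(h)^2\geq(\log h)^{13}$. Hence $\sqf(h)\geq t_0$ for large $n$, and Theorem \ref{thm:main} (2) applies.
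\end{proof}

\begin{remark}
Some condition on $\sqf(h)$ is necessary in Theorem \ref{thm:main} (2). Take $m=5$ and $n=(\ell^2-1)/8$ for a prime $\ell\equiv 1\pmod{12}$, so that $h=3\ell^2$. By Gauss's formula there are $8(\ell-1)+8$ vectors of norm $h$ in $\Z^3$. Their coordinates are prime to $6$, so \eqref{eqn:main} has exactly $\ell$ solutions. The identities of Euler and Jacobi give
\[
\Big(\sum_{x\in\Z}(-1)^xq^{p_5(x)}\Big)^3=\sum_{k\geq 0}(-1)^k(2k+1)q^{k(k+1)/2},
\]
so the sum of $(-1)^{x_1+x_2+x_3}$ over these solutions is also $\ell$. Thus $x_1+x_2+x_3$ is always even, and no solution has $x_1x_2x_3$ odd.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BKK} S. Banerjee, B. Kane and D. Kim, \emph{Sums of generalized polygonal numbers of almost prime ``length''}, arXiv:2409.07895.
\bibitem{BKN} S. Banerjee, B. Kane and K. T. Ng, \emph{Universal sums of generalized polygonal numbers of almost prime length}, arXiv:2604.07826.
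\bibitem{BB} V. Blomer and J. Br\"udern, \emph{A three squares theorem with almost primes}, Bull. London Math. Soc. \textbf{37} (2005), 507--513.
\bibitem{BF} J. Br\"udern and E. Fouvry, \emph{Lagrange's four squares theorem with almost prime variables}, J. Reine Angew. Math. \textbf{454} (1994), 59--96.
\bibitem{Duke} W. Duke, \emph{Hyperbolic distribution problems and half-integral weight Maass forms}, Invent. Math. \textbf{92} (1988), 73--90.
\bibitem{DSP} W. Duke and R. Schulze-Pillot, \emph{Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids}, Invent. Math. \textbf{99} (1990), 49--57.
\bibitem{EMV} J. Ellenberg, P. Michel and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, arXiv:1001.0897.
\bibitem{HK} A. Haensch and B. Kane, \emph{Almost universal ternary sums of polygonal numbers}, Res. Number Theory \textbf{4} (2018), Article 4.
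\bibitem{HMR} S. Herrero, R. Menares and J. Rivera-Letelier, \emph{$p$-Adic distribution of CM points and Hecke orbits. II: Linnik equidistribution on the supersingular locus}, arXiv:2102.04865.
\bibitem{Iwaniec} H. Iwaniec, \emph{Fourier coefficients of modular forms of half-integral weight}, Invent. Math. \textbf{87} (1987), 385--401.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.
\bibitem{LS} J. Liu and P. Sarnak, \emph{Integral points on quadrics in three variables whose coordinates have few prime factors}, Israel J. Math. \textbf{178} (2010), 393--426.
\bibitem{Lu} G. L\"u, \emph{Gauss's three squares theorem with almost prime variables}, Acta Arith. \textbf{128} (2007), 391--399.
\bibitem{Ng} K. T. Ng, \emph{Sums of four generalized polygonal numbers of almost prime length}, arXiv:2603.04274.
\bibitem{SPY} R. Schulze-Pillot and A. Yenirce, \emph{Petersson products of bases of spaces of cusp forms and estimates for Fourier coefficients}, Int. J. Number Theory \textbf{14} (2018), 2277--2290; arXiv:1602.01803.
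\bibitem{SSZ} Y.-F. She, Y.-C. Sun and G.-L. Zhou, \emph{Representations of positive integers by three almost-prime squares}, arXiv:2606.04744.
\bibitem{Shimura} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481.
\bibitem{Siegel} C. L. Siegel, \emph{\"Uber die Classenzahl quadratischer Zahlk\"orper}, Acta Arith. \textbf{1} (1935), 83--86.
\bibitem{Waibel} F. Waibel, \emph{Fourier coefficients of half-integral weight cusp forms and Waring's problem}, Ramanujan J. \textbf{47} (2018), 185--200; arXiv:1706.09320.
\end{thebibliography}
\end{document}
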